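\documentclass[leqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Fz}{\mathfrak{z}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\UI}{\underline{I}}
\newcommand{\GRep}{G\text{-}\mathtt{Rep}}
\newcommand{\GZip}{G\text{-}\mathtt{Zip}}
\newcommand{\GZipFun}{G\text{-}\mathtt{ZipFun}}
\newcommand{\isoto}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
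\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{$G$-zips, zip functors, and principal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a possibly disconnected reductive group over a finite field, and let $\chi$ be a cocharacter defined over a finite extension~$k$. Pink, Wedhorn and Ziegler showed that exact tensor functors of type $\chi$ from the representations of $G$ to $F$-zips are the same as $G$-zips of type~$\chi$, and that both are classified by a smooth quotient stack $[E_{G,\chi}\backslash G_k]$ of dimension~$0$. The hard input is the local splitting of filtered fiber functors.

We give a self-contained proof of their theorem. The splitting is obtained by one localization and one determinant computation: the principal minors of certain universal matrices have leading coefficient~$1$, and inverting all elements with this property is faithfully flat over the base. This step needs no structure theory, deformation theory or smoothness, nor the theorem that fiber functors are locally trivial.
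\end{abstract}


\section{Introduction}

\subsection{Background}

In characteristic~$p$, the de Rham cohomology of a well-behaved family of varieties has two filtrations whose graded pieces are linked by the Cartier isomorphism. Moonen and Wedhorn \cite{MW} axiomatized this structure under the name \emph{$F$-zip}. Pink, Wedhorn and Ziegler \cite{PWZ} gave two ways of adding a structure group $G$ over~$\Fq$. A \emph{$G$-zip functor} attaches an $F$-zip to each representation of~$G$, compatibly with tensor products and exact sequences. A \emph{$G$-zip} is a $G$-torsor with two reductions of structure group that are linked by Frobenius. Their main theorem identifies both notions with the quotient of $G$ by the \emph{zip group} $E_{G,\chi}$. The definitions are recalled in \eqref{ZipGroup}, \ref{ZipDef} and~\ref{FunDef}.

\begin{theorem}[cf.\ Theorem~\ref{Main}]\label{MainIntro}
Let $G$ be a smooth affine group over~$\Fq$, let $k$ be a finite extension of~$\Fq$, and let $\chi$ be a cocharacter of~$G_k$. There are natural equivalences
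\[
\GZipFun^\chi\ \cong\ \GZip^\chi\ \cong\ [E_{G,\chi}\backslash G_k],
\]
and these stacks are algebraic and smooth of dimension $0$ over~$k$.
\end{theorem}

For connected reductive $G$ this is \cite[Theorem~1.5]{PWZ}. For disconnected reductive $G$ it is \cite[Proposition~3.11, Corollary~3.12, Theorem~7.13]{PWZ}; see also Remark~\ref{Theta}. Through this theorem the description of the $E_{G,\chi}$-orbits in \cite{PWZ1}, which we do not revisit, becomes a classification of $F$-zips with additional structure.

\subsection{Earlier proofs}

The difficulty is to show that a filtration on a fiber functor is locally isomorphic to the one defined by a cocharacter. Each representation separately is easy to handle, but all of them must be handled at once, compatibly with morphisms and tensor products. We know of two earlier methods.

The first goes back to Deligne, whose proofs for reductive groups and in characteristic zero appear in Saavedra \cite[IV.2.4]{Saa}. Cornut \cite{Cor} extended the reductive case to more general bases. Building on part of Deligne's argument, Ziegler \cite{Zi1} treated all Tannakian categories, and later smooth groups over rings by reduction to fields \cite{Zi2}. The proof in \cite{PWZ} imports three theorems of \cite{Zi1}, restated as \cite[Theorems~5.5--5.7]{PWZ}.

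The second method is geometric. The Rees construction and Tannaka duality turn a filtered fiber functor into a $G$-torsor on $[\mathbb{A}^1/\Gm]$, and one shows that for smooth $G$ such a torsor is determined by its restriction to the origin. This can be done by lifting through all infinitesimal neighborhoods and then algebraizing (compare Heinloth \cite[Lemma~1.7]{Hei}). Wedhorn \cite{Wed} deduces it from a theorem of Alper, Hall and Rydh on henselian pairs of stacks. Yaylali's description of $G$-zips as torsors on a stack \cite[Appendix~A]{Yay} uses \cite[Theorem~7.13]{PWZ} as an input.

\subsection{Main idea}

Let $M$ be a filtered fiber functor over a ring~$R$, with its associated graded functor identified with the one defined by~$\chi$. Applying $M$ to the coordinate ring of $G$ gives a filtered algebra $A$ whose associated graded algebra is the coordinate ring of~$G_R$. Call an element of $A$ \emph{monic} if its leading term takes the value $1$ at the identity of~$G$. As with monic polynomials in $R[t]$, inverting all monic elements gives a faithfully flat $R$-algebra.

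For each representation $V$ there is a tautological map $M(V)\to V\otimes A$. In suitable bases the leading coefficients of its matrix form the identity matrix, so all its principal minors are monic. Once they are inverted, the filtration of $M(V)$ is opposite to the ascending weight filtration of~$V$. Two opposite filtrations split each other in a unique way, and this uniqueness gives all the required compatibilities.

The algebra $A$ and the tautological map are the classical means of attaching a torsor to a fiber functor; see \cite{Saa}, \cite[\S2]{Nor} and \cite[Theorem~3.2]{DM}. Splitting by an opposite filtration is familiar from \cite[\S1.2]{Del}, and its relation with principal minors is the Gauss decomposition of a matrix. Ziegler uses complementary summands when extending an already known splitting from a fiber to a neighborhood \cite[\S4]{Zi2}. What we believe to be new is the use of monic elements, which gives existence directly over any base.

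\subsection{Contents of the paper}

Section~\ref{Gen} fixes notation and states the two textbook facts on algebraic groups that we need. Besides these, the proof uses only flat descent and the basic formalism of quotient stacks. Section~\ref{Fil} proves the splitting theorem from scratch. Sections~\ref{Zips} and~\ref{Fun} show that $G$-zips and $G$-zip functors are both given locally by a section of~$G$, with morphisms given by~$E_{G,\chi}$. For $G$-zips this is the elementary computation of \cite[\S3.4]{PWZ}, which we include for completeness.


\section{Generalities}\label{Gen}

\subsection{General notation}

Let $G$, $k$ and $\chi$ be as in Theorem~\ref{MainIntro}, and let $S$ denote a scheme over~$k$. The words \emph{locally}, \emph{torsor} and \emph{stack} refer to the fpqc topology. Filtrations of vector bundles are finite, separated and exhaustive, and their steps are local direct summands. A tensor product is filtered by $F^i(M\otimes N)=\sum_jF^jM\otimes F^{i-j}N$. A short sequence of filtered bundles is \emph{exact} if it is exact on every step. Tensor functors are symmetric and unital.

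Write $\GRep$ for the category of finite dimensional representations of $G$ over~$\Fq$, and $\omega_S$ for the tensor functor $V\mapsto V_S:=V\otimes_{\Fq}\CO_S$. The first fact we use is the reconstruction of a group from its representations \cite[Propositions~1.13 and~2.8]{DM}:
\begin{equation}\label{Tannaka}
\text{Each tensor endomorphism of $\omega_S$ is the action of a unique $g\in G(S)$.}
\end{equation}

A superscript $(q)$ denotes pullback along the absolute $q$-Frobenius of the base. As $G$ and $V$ are defined over~$\Fq$, we have $G_S^{(q)}=G_S$ and $V_S^{(q)}=V_S$.

\subsection{The basic data}

Let $V_S=\bigoplus_iV_S^i$ be the decomposition into weight spaces for~$\chi$, and let $\gamma_{\chi,S}$ denote the functor $\omega_S$ with this grading. We write $V_S^{\ge i}$, $V_S^{\le i}$, $V_S^{<i}$ for the evident partial sums. The weight spaces for $\chi^{(q)}$ are the $(V_S^i)^{(q)}\subset V_S$.

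Let $L\subset G_k$ be the centralizer of~$\chi$. Let $P_\pm\subset G_k$ be the subfunctor of those $p$ for which
\[
\bar p\ :=\ \lim_{t\to0}\ \chi(t)^{\pm1}\,p\,\chi(t)^{\mp1}
\]
exists, and let $U_\pm\subset P_\pm$ be defined by $\bar p=1$. The second fact we use is the following \cite[\S2.1, in particular Proposition~2.1.8]{CGP}. These functors are smooth closed subgroups of $G_k$, we have $P_\pm=L\ltimes U_\pm$ with projection $p\mapsto\bar p$, and $\Lie G_k=\Lie U_-\oplus\Lie L\oplus\Lie U_+$. For connected reductive $G$ the $P_\pm$ are the opposite parabolic subgroups attached to~$\chi$. For disconnected reductive $G$ they are the groups $\hat P_\pm$ of \cite[\S7.2]{PWZ}.

\begin{lemma}\label{Parabolic}
A section $p\in G(S)$ lies in $P_+(S)$ if and only if $pV_S^{\ge i}\subset V_S^{\ge i}$ for all $V$ and~$i$. In that case it acts on the graded pieces as~$\bar p$. The same holds for $P_-^{(q)}$ and the filtration $(V_S^{\le i})^{(q)}$.
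\end{lemma}

\begin{proof}
Conjugation by $\chi(t)$ multiplies the block $V_S^i\to V_S^j$ of $p$ by~$t^{j-i}$. Matrix coefficients span the coordinate ring of~$G$. So the limit exists if and only if the blocks with $j<i$ vanish for every~$V$, and then it consists of the diagonal blocks. For the last assertion replace $\chi$ by $(\chi^{(q)})^{-1}$.
\end{proof}

The \emph{zip group} and its action on $G_k$ are given by
\begin{equation}\label{ZipGroup}
E=E_{G,\chi}:=\bigl\{(p_+,p_-)\in P_+\times P_-^{(q)}\bigm|\bar p_-=\bar p_+^{(q)}\bigr\},
\qquad (p_+,p_-)\cdot g:=p_+gp_-^{-1}.
\end{equation}
As a scheme $E$ is $U_+\times L\times U_-^{(q)}$, so it is smooth and affine of dimension $\dim G$.


\section{Filtered fiber functors}\label{Fil}

In this section $\Fq$ may be replaced by any field, and $G$ by any affine group scheme over it. Let $R$ be a $k$-algebra. A \emph{filtered fiber functor} over $R$ is an exact $\Fq$-linear tensor functor $V\mapsto(M(V),F^\bullet)$ from $\GRep$ to finite projective $R$-modules with a descending filtration.

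\begin{theorem}\label{Split}
Let $(M,F^\bullet)$ be a filtered fiber functor over~$R$, and let $\alpha\colon\gamma_{\chi,R}\isoto\gr_FM$ be an isomorphism of graded tensor functors. Then there exist a faithfully flat $R$-algebra $B$ and an isomorphism of tensor functors $\beta\colon\omega_B\isoto M_B$ such that $\beta(V_B^{\ge i})=F^iM(V)_B$ for all $V$ and~$i$, and $\gr\beta=\alpha_B$.
\end{theorem}

\subsection{Monic elements}

Every representation of $G$ is the directed union of its finite dimensional subrepresentations, so $M$, $F^\bullet$ and $\alpha$ extend to all representations by direct limits. Let $\CO(G)$ be the coordinate ring of~$G$, on which $G$ acts by right translation, and put
\[
A:=M(\CO(G)).
\]
The multiplication and the unit of $\CO(G)$ are equivariant. They make $A$ a commutative $R$-algebra with $1\in F^0A$ and $F^iA\cdot F^jA\subset F^{i+j}A$, and $\alpha$ gives an isomorphism of $R$-algebras $\CO(G)_R\isoto\gr_FA$. Define the \emph{leading coefficient} in degree $i$ as the $R$-linear map
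\[
\eps_i\colon\ F^iA\longrightarrow\gr_F^iA\xrightarrow{\ \alpha^{-1}\ }\CO(G)_R\xrightarrow{\ f\mapsto f(1)\ }R .
\]
Then
\begin{equation}\label{Mult}
\eps_0(1)=1,\qquad \eps_{i+j}(ab)=\eps_i(a)\,\eps_j(b)\quad\text{for }a\in F^iA,\ b\in F^jA.
\end{equation}
Call $a\in A$ \emph{monic} if there is an $i$ with $a\in F^iA$ and $\eps_i(a)=1$. By \eqref{Mult} the monic elements form a multiplicative set~$\Sigma$. Put $B:=\Sigma^{-1}A$.

\begin{lemma}\label{Flat}
The $R$-algebra $B$ is faithfully flat.
\end{lemma}

\begin{proof}
As a direct limit of projective modules $A$ is flat, and hence so is~$B$. It remains to see that $B/\Fm B\ne0$ for each maximal ideal $\Fm\subset R$, that is, that $\Fm A$ contains no monic element. For finite dimensional $V$ the submodule $F^iM(V)\subset M(V)$ is a direct summand, so $F^iM(V)\cap\Fm M(V)=\Fm F^iM(V)$. In the limit we get $F^iA\cap\Fm A=\Fm F^iA$, and $\eps_i$ maps this module into~$\Fm$.
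\end{proof}

\subsection{Principal minors}

For $V\in\GRep$ consider the coaction $\rho_V\colon V\to V\otimes\CO(G)$, which sends $v$ to the function $g\mapsto gv$. It is equivariant if $G$ acts on the target through the second factor only. Applying the linear functor $M$ gives
\[
u_V\colon M(V)\longrightarrow V\otimes_{\Fq}A,\qquad\text{with}\quad u_V(F^iM(V))\subset V\otimes_{\Fq}F^iA .
\]
The coactions are natural in $V$ and compatible with the unit object and with tensor products, via the multiplication of $\CO(G)$. The same therefore holds for the~$u_V$, so their $B$-linear extensions form a morphism of tensor functors $u\colon M_B\to\omega_B$.

Suppose that $x\in F^iM(V)$ lifts $\alpha(v)$, where $v\in V_R^i$. By the naturality of~$\alpha$, the element $u_V(x)$ lifts $(\id\otimes\alpha)(\rho_V(v))$. The function $\rho_V(v)$ takes the value $v$ at the identity, so
\begin{equation}\label{Leading}
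(\id\otimes\eps_i)(u_V(x))=v .
\end{equation}

\begin{lemma}\label{Minors}
For all $V$ and $i$, the map $\pi_i\colon F^iM(V)_B\to V_B/V_B^{<i}$ induced by $u$ is bijective.
\end{lemma}

\begin{proof}
Choose a basis $v_1,\dots,v_n$ of $V_k$ with $v_j$ of weight~$d_j$, and lift $\alpha(v_j)$ to $x_j\in F^{d_j}M(V)$. Write $u_V(x_j)=\sum_lv_l\otimes a_{lj}$ in $V_k\otimes_kA$. By \eqref{Leading} we have
\[
a_{lj}\in F^{d_j}A\qquad\text{and}\qquad\eps_{d_j}(a_{lj})=\delta_{lj}.
\]
Let $J:=\{j\mid d_j\ge i\}$. The $x_j$ and the $v_j$ with $j\in J$ give bases of the source and the target of~$\pi_i$, and the matrix of $\pi_i$ is $(a_{lj})_{l,j\in J}$. Each term of its determinant has one factor from each column. So the determinant lies in $F^dA$ for $d=\sum_{j\in J}d_j$, and by \eqref{Mult} its image under $\eps_d$ is $\det(\delta_{lj})=1$. It is thus monic, and hence invertible in~$B$.
\end{proof}

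\begin{proof}[Proof of Theorem~\ref{Split}]
By Lemma~\ref{Minors}, for each $v\in V_B^i$ there is a unique element $\beta(v)$ such that
\begin{equation}\label{Beta}
\beta(v)\in F^iM(V)_B\qquad\text{and}\qquad u(\beta(v))\in v+V_B^{<i}.
\end{equation}
This defines a $B$-linear map $\beta\colon V_B\to M(V)_B$. For a morphism $f\colon V\to W$ in $\GRep$, the element $M(f)(\beta(v))$ satisfies the conditions defining $\beta(f(v))$. For $w\in W_B^j$, the element $\beta(v)\otimes\beta(w)$ lies in $F^{i+j}$ and is mapped by $u$ into $v\otimes w+(V\otimes W)_B^{<i+j}$, so it equals $\beta(v\otimes w)$. On the unit object $\beta(1)=1$. Hence $\beta$ is a morphism of tensor functors.

By \eqref{Beta} the composite
\[
V_B^{\ge i}\xrightarrow{\ \beta\ }F^iM(V)_B\xrightarrow{\ \pi_i\ }V_B/V_B^{<i}=V_B^{\ge i}
\]
is unitriangular. So $\beta$ maps $V_B^{\ge i}$ isomorphically onto $F^iM(V)_B$ for every~$i$, and in particular $\beta$ is an isomorphism. Finally, $\theta:=(\gr\beta)^{-1}\circ\alpha_B$ is a graded tensor automorphism of $\gamma_{\chi,B}$. Replacing $\beta$ by $\beta\circ\theta$ achieves $\gr\beta=\alpha_B$.
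\end{proof}


\section{$G$-zips}\label{Zips}

\subsection{The stack of $G$-zips}

\begin{definition}[{\cite[Definition~3.1]{PWZ}}]\label{ZipDef}
A \emph{$G$-zip of type $\chi$} over $S$ is a right $G$-torsor $I$ over $S$ equipped with a reduction $I_+\subset I$ to~$P_+$, a reduction $I_-\subset I$ to $P_-^{(q)}$, and an $L^{(q)}$-equivariant isomorphism
\[
\iota\colon I_+^{(q)}/U_+^{(q)}\isoto I_-/U_-^{(q)}.
\]
Morphisms are the morphisms of $G$-torsors that respect $I_\pm$ and~$\iota$.
\end{definition}

All these torsors are affine over~$S$, so by flat descent the $G$-zips of type $\chi$ form a stack $\GZip^\chi$ over~$k$.

\subsection{Realization as a quotient stack}

Let $\CP(S)$ be the groupoid with set of objects $G(S)$, in which the morphisms $g\to g'$ are the $e\in E(S)$ with $e\cdot g=g'$. These groupoids form a fibered category~$\CP$. Call a morphism $s$ from $\CP$ to a stack $\CX$ a \emph{presentation} if it is fully faithful and every object of $\CX$ is locally isomorphic to some~$s(g)$. This says that $\CX$ is the stackification of~$\CP$, which is the quotient stack \cite[3.2 and 3.4.3]{LMB}. So a presentation induces an equivalence $[E\backslash G_k]\isoto\CX$, and a morphism of stacks that respects presentations is an equivalence. The choice of topology does not affect $[E\backslash G_k]$, because torsors under the smooth affine group $E$ are \'etale locally trivial.

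\begin{construction}
For $g\in G(S)$ let $\UI_g$ be the $G$-zip with
\[
I=G_S,\qquad I_+=P_{+,S},\qquad I_-=gP_{-,S}^{(q)},\qquad \iota([1])=[g].
\]
Here brackets denote classes modulo $U_\pm^{(q)}$, and the last formula determines $\iota$ by equivariance.
\end{construction}

\begin{proposition}\label{ZipPres}
The rule $g\mapsto\UI_g$, with $(p_+,p_-)$ acting as left multiplication by~$p_+$, is a presentation of $\GZip^\chi$.
\end{proposition}

\begin{proof}
An endomorphism of the torsor $G_S$ is left multiplication by a unique $p_+\in G(S)$. Viewed as a map from $\UI_g$ to $\UI_{g'}$, it respects $I_+$ if and only if $p_+\in P_+(S)$. It respects $I_-$ if and only if $p_-:=g'^{-1}p_+g$ lies in $P_-^{(q)}(S)$. Granting both, compatibility with $\iota$ can be tested on the section~$[1]$, where it reads $[g']\,\bar p_-=[g']\,\bar p_+^{(q)}$. Together these conditions say that $(p_+,p_-)$ lies in $E(S)$ and carries $g$ to~$g'$.

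Now take any $G$-zip $\UI$. Locally we can choose a section $i_+$ of $I_+$ and a section $i_-$ of $I_-$ lifting $\iota([i_+^{(q)}])$. Write $i_-=i_+g$. Then $h\mapsto i_+h$ is an isomorphism $\UI_g\isoto\UI$.
\end{proof}


\section{$G$-zip functors}\label{Fun}

\subsection{The stack of $G$-zip functors}

An \emph{$F$-zip} over $S$ is a vector bundle $M$ with a descending filtration~$C^\bullet$, an ascending filtration~$D_\bullet$, and isomorphisms $\varphi_i\colon(\gr_C^iM)^{(q)}\isoto\gr^D_iM$. A morphism of $F$-zips is a linear map $f$ that preserves both filtrations and satisfies $\gr^D_if\circ\varphi_i=\varphi_i\circ(\gr_C^if)^{(q)}$. Tensor products and exact sequences are defined through the two underlying filtered bundles, the maps $\varphi_\bullet$ being tensored.

\begin{definition}[{\cite[Definitions~1.1 and~1.2]{PWZ}}]\label{FunDef}
A \emph{$G$-zip functor of type $\chi$} over $S$ is an exact $\Fq$-linear tensor functor
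\[
\Fz\colon V\longmapsto(M(V),C^\bullet,D_\bullet,\varphi_\bullet)
\]
from $\GRep$ to $F$-zips over~$S$, such that the graded tensor functor $\gr_CM$ is locally isomorphic to~$\gamma_{\chi,S}$. Morphisms are morphisms of tensor functors.
\end{definition}

These morphisms are invertible by rigidity \cite[Proposition~1.13]{DM}. Vector bundles, subbundles and linear maps satisfy flat descent, compatibly with tensor products and Frobenius pullback. Exactness and the type are local conditions. Descending $\Fz(V)$ for each $V$ therefore shows that the $G$-zip functors of type $\chi$ form a stack $\GZipFun^\chi$ over~$k$.

\begin{construction}
For $g\in G(S)$ let $\Fz_g(V)$ be the bundle $V_S$ with
\[
C^i=V_S^{\ge i},\qquad D_i=g\,(V_S^{\le i})^{(q)},\qquad \varphi_i(v)=[gv]\quad\text{for }v\in(V_S^i)^{(q)}.
\]
Here we identify $\gr_C^i$ with $V_S^i$, and brackets denote classes in $\gr_i^D$. The weight decomposition and the action of $g$ are natural in $V$ and compatible with tensor products, and taking weight spaces is exact. So $\Fz_g$ is a $G$-zip functor of type~$\chi$.
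\end{construction}

\begin{proposition}\label{FunPres}
The rule $g\mapsto\Fz_g$, with $(p_+,p_-)$ acting on each $V_S$ through~$p_+$, is a presentation of $\GZipFun^\chi$.
\end{proposition}

\begin{proof}
By \eqref{Tannaka}, a morphism between the tensor functors underlying $\Fz_g$ and $\Fz_{g'}$ is given by a unique $p_+\in G(S)$. By Lemma~\ref{Parabolic} it preserves $C^\bullet$ if and only if $p_+\in P_+(S)$, and it preserves $D_\bullet$ if and only if $p_-:=g'^{-1}p_+g$ lies in $P_-^{(q)}(S)$. Granting both, compatibility with $\varphi_\bullet$ reads
\[
[g'\bar p_-v]=[g'\bar p_+^{(q)}v]\qquad\text{for all $V$, all $i$ and all }v\in(V_S^i)^{(q)},
\]
which means $\bar p_-=\bar p_+^{(q)}$. This proves that the rule is well defined and fully faithful.

Now let $\Fz=(M,C^\bullet,D_\bullet,\varphi_\bullet)$ be any $G$-zip functor of type~$\chi$. Working locally, we may assume that $S$ is affine and that there is an isomorphism $\alpha\colon\gamma_{\chi,S}\isoto\gr_CM$. Then $\varphi_\bullet\circ\alpha^{(q)}$ is an isomorphism $\gamma_{\chi^{(q)},S}\isoto\gr^DM$. Apply Theorem~\ref{Split} to the filtration $C^\bullet$ with the cocharacter~$\chi$, and to the filtration $F^i:=D_{-i}$ with the cocharacter $(\chi^{(q)})^{-1}$. After a faithfully flat base change we obtain tensor isomorphisms $\beta_\pm\colon\omega_S\isoto M$ with
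\begin{gather}
\beta_+(V_S^{\ge i})=C^iM(V),\qquad \beta_-\bigl((V_S^{\le i})^{(q)}\bigr)=D_iM(V),\label{Adapted}\\
\gr\beta_-=\varphi_\bullet\circ(\gr\beta_+)^{(q)}.\label{Linked}
\end{gather}
By \eqref{Tannaka} there is a $g\in G(S)$ with $\beta_-=\beta_+\circ g$. Substituting this into \eqref{Adapted} and \eqref{Linked} shows that $\beta_+$ is an isomorphism $\Fz_g\isoto\Fz$.
\end{proof}

\subsection{Equivalence with $G$-zips}

Propositions~\ref{ZipPres} and~\ref{FunPres} already identify both stacks with $[E\backslash G_k]$. We check that the resulting equivalence is the explicit one of \cite[Construction~7.11]{PWZ}.

\begin{construction}\label{Compare}
For a $G$-zip functor $\Fz=(M,C^\bullet,D_\bullet,\varphi_\bullet)$ of type $\chi$ over~$S$, let $I$ be the sheaf of tensor isomorphisms $\omega_S\isoto M$. Let $I_+$ and $I_-$ be the subsheaves defined by the two conditions in \eqref{Adapted}. Let $\iota$ be the equivariant isomorphism with $\iota([\beta_+^{(q)}])=[\beta_-]$ for all pairs of local sections that satisfy \eqref{Linked}.

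For $\Fz=\Fz_g$, \eqref{Tannaka} and Lemma~\ref{Parabolic} give $I=G_S$, $I_+=P_{+,S}$ and $I_-=gP_{-,S}^{(q)}$. A pair $(p_+,gp_-)$ satisfies \eqref{Linked} if and only if $\bar p_-=\bar p_+^{(q)}$. So in this case $\iota$ exists and is unique, and we recover~$\UI_g$. By Proposition~\ref{FunPres} and descent, $\UI_\Fz:=(I,I_+,I_-,\iota)$ is then a well-defined $G$-zip for every~$\Fz$. It is functorial in $\Fz$ and compatible with pullback.
\end{construction}

\begin{theorem}\label{Main}
The rules $g\mapsto\Fz_g$ and $\Fz\mapsto\UI_\Fz$ define equivalences
\[
[E_{G,\chi}\backslash G_k]\isoto\GZipFun^\chi\isoto\GZip^\chi .
\]
These stacks are algebraic and smooth of dimension $0$ over~$k$.
\end{theorem}

\begin{proof}
The first equivalence comes from Proposition~\ref{FunPres}. Construction~\ref{Compare} sends $\Fz_g$ to~$\UI_g$, and the morphism given by $p_+$ to left multiplication by~$p_+$. So it respects the presentations of Propositions~\ref{FunPres} and~\ref{ZipPres}, and is an equivalence. Since $E$ is smooth and affine, $[E\backslash G_k]$ is algebraic, with the $E$-torsor $G_k\to[E\backslash G_k]$ as a smooth atlas. As $G_k$ is smooth, the quotient is smooth of dimension $\dim G-\dim E=0$.
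\end{proof}

\begin{remark}\label{Theta}
For disconnected groups, \cite[\S3]{PWZ} also considers $G$-zips of type $(\chi,\Theta)$ for a subgroup $\Theta\subset\pi_0(L)$; zip functors correspond to $\Theta=\pi_0(L)$. This amounts to replacing $L$ by the open subgroup $L'$ lying over~$\Theta$, and $P_\pm$ by $L'\ltimes U_\pm$, in \eqref{ZipGroup} and Definition~\ref{ZipDef}. Section~\ref{Zips} and the dimension count apply without change. So these stacks, too, are the corresponding quotient stacks and are smooth of dimension~$0$.
\end{remark}

\begin{remark}
We have not needed the decomposition of the stack of all $G$-zip functors by types \cite[Theorem~1.3]{PWZ}. For completeness we recall how it follows from the rigidity of cocharacters. For any $G$-zip functor, the fiber functor underlying $\gr_CM$ is locally isomorphic to $\omega_S$ by \cite[Theorem~3.2]{DM}. By \eqref{Tannaka} its grading then comes from a cocharacter $\lambda$ of~$G_S$. The scheme of sections of $G$ that conjugate $\chi$ to $\lambda$ is smooth over $S$ by \cite[XI, 5.2]{SGA3}, so being of type $\chi$ is an open condition. After extending $k$ to $\bar k$, these open loci, one for each conjugacy class of cocharacters, are disjoint. They cover the base, because a cocharacter over any algebraically closed extension field can be conjugated into a fixed maximal torus of~$G_{\bar k}$. Hence each of them is also closed.
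\end{remark}


\end{document}
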